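\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\act}{\mathrm{act}}
\newcommand{\sync}{\mathrm{sync}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\let\epsilon\varepsilon

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}

\title{Small Sets Suffice for Full-Information Protocols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  In a full-information protocol, one active player is assisted by passive
  observers, and each communication transmits everything the sender has seen.
  Berwanger, Doyen, and Soullard showed that strategy synthesis with $n$
  observers is $(n+1)$-EXPTIME-complete for parity and reachability conditions.
  We give a short, self-contained proof of this theorem.

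  The proof has two parts: $(i)$ every information set is simulated by one of
  its subsets of bounded size, and discarding the other histories leaves a
  finite game of perfect information; $(ii)$ in an auxiliary game where the
  player fills in a table, one more observer makes up for one exponential in
  the width of the table, and repeating this step $n$ times gives the lower bound.
\end{abstract}

\section{Introduction}

A reactive process has to meet its specification whatever its environment does.
Designing one amounts to finding a winning strategy in an infinite game against
Nature. For a single process in a finite-state system, this can be done
automatically~\cite{BL69}. If the process observes the system only in part,
Reif's powerset construction~\cite{Rei84} restores perfect information at the
price of one exponential. With two partially informed decision makers, the
problem is undecidable~\cite{PR90}.

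The \emph{full-information protocols} (FIP) of Berwanger, Doyen, and
Soullard~\cite{BDS23,BDS25} lie between these cases. One player takes all
decisions, while $n$ observers collect information and, from time to time, pass
all of it on, to her or to each other. An observer that has been silent for long
may have arbitrarily much to report, so the information of the player does not
arrive as a stream of letters from a finite alphabet. The main theorem on this
model~\cite[Theorems~2 and~3]{BDS23} states that synthesis is nevertheless
decidable, and $(n+1)$-EXPTIME-complete, for parity and reachability conditions
whose colours the player can see. Our purpose is to prove both bounds by simpler
means. All comparisons below refer to the text of~\cite{BDS23}.

The original upper bound rests on a \emph{rectangular morphism}, a notion that
has since been applied to randomised strategies~\cite{DS24}. After normalising
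the protocol, one assigns to each history a vector of nested knowledge sets,
indexed by coalitions. Most of the effort goes into updating this vector. This
takes a recursive operator that converts knowledge between coalitions, a
composition law for that operator, a recursive update function, and a
correctness proof by cases.

We do not encode knowledge at all, and work with plain sets of histories. The
player's information is updated as in the definition of the protocol, except
that in each round Nature must discard all but $N$ of the histories she
considers possible. The resulting game is finite up to isomorphism, and it is
clearly no harder for the player. Two short lemmas show that, for a suitable~$N$,
it is no easier either: playing a round preserves a simulation order between
sets of histories, and every information set is simulated by a subset of size
at most~$N$.

Several ingredients come from earlier work. From~\cite{BDS23} we take the
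one-round description of indistinguishability, which we prove again, and the
idea of an induction along growing coalitions. Berwanger, Kaiser, and
Puchala~\cite{BKP11} use epistemic structures, up to homomorphic equivalence, as
positions of a game. Berwanger, Mathew, and Ramanujam~\cite{BMR16} shrink such
structures by retractions, as do Bollig et al.~\cite{BBF26} for two processes
that exchange their full views. Our subsets need not be retracts: they only have
to simulate the original set. That simulation survives a round is a one-sided
counterpart of the reduction laws for distributed knowledge in logics of
communication~\cite{BS21,CDRV23}.

The original lower bound, which is presented informally, uses nested counters in
the style of~\cite{GGMW13}. The player and Nature challenge each other's
addresses recursively, and the verification restarts whenever the format of an
address is disputed. We keep its central idea, that an observer stores Nature's
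marks until the player is allowed to contest them. We also rely on the classical
device of measuring long distances with a counter~\cite{Sto74}. However, we
isolate an intermediate problem in which a single flat counter and a single
observer save one exponential. The whole hierarchy then follows by iterating
one lemma.

\section{Basic Notions}

A function on nonempty words is \emph{regular} if a Mealy automaton produces its
value as the last output. Let $\exp_0(m)=m$ and $\exp_{k+1}(m)=2^{\exp_k(m)}$.
A quantity is \emph{$k$-fold exponential} if it is bounded by $\exp_k$ of a
polynomial in the input size, and $k$-EXPTIME is the corresponding
deterministic time class.

\smallskip\noindent{\em Repeated games.}
A game has finite sets $A$ of \emph{actions} and $\Gamma$ of \emph{moves}, with a
surjection $\act:\Gamma\to A$. In each round $1,2,\dots$, the player selects an
action~$a$, and Nature answers with a move $c$ such that $\act(c)=a$. Finite
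sequences of moves are \emph{histories}, and infinite ones are \emph{plays}.

\smallskip\noindent{\em Imperfect information.}
The player cannot tell apart histories related by an equivalence~$\sim$. Related
histories have equal length, and $\tau c\sim\tau'c'$ implies $\tau\sim\tau'$ and
$\act(c)=\act(c')$. The classes of $\sim$ are her \emph{information sets}.
A \emph{strategy} is a map $s:\Gamma^*\to A$ that is constant on each of them.
A play $c_1c_2\dots$ \emph{follows} $s$ if $\act(c_t)=s(c_1\dots c_{t-1})$ for
all $t\ge1$.

\smallskip\noindent{\em Winning condition.}
A regular \emph{colouring} $\lambda:\Gamma^+\to C$ turns each play into a
sequence of colours. As in~\cite{BDS23}, the colouring is required to be
\emph{visible}, that is, constant on information sets. A strategy \emph{wins} for
$L\subseteq C^\omega$ if every play that follows it has its colour sequence
in~$L$. The \emph{reachability} condition asks that colour $0$ occur. The
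\emph{parity} condition, for $C\subseteq\mathbb{N}$, asks that the least colour
occurring infinitely often be even.

\smallskip\noindent{\em Graph games.}
A \emph{graph game} has finitely many coloured nodes, an initial node, and a
nonempty set of $a$-successors for each node and action~$a$. The player, who
sees the whole path so far, selects an action $a$, and Nature selects an
$a$-successor. Colours are read from the first successor on.

\smallskip\noindent{\em Classical results.}
Besides K\"onig's lemma, we use two facts. First, a parity or reachability graph
game with $m$ nodes and $d$ colours can be solved in time $(m|A|)^{O(d)}$, and if
the player wins, one obtains a winning strategy that depends only on the current
node~\cite{GTW02}. Second, every language in $(n+1)$-EXPTIME is accepted by an
alternating Turing machine in $n$-fold exponential space~\cite{CKS81}.

\section{Full-Information Protocols}

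Let $I=\{0,\dots,n\}$, where $0$ is the player and $1,\dots,n$ are the observers.
A \emph{coalition} is a nonempty subset of~$I$. A \emph{full-information
protocol} provides a regular observation function $\beta_i:\Gamma^+\to\Sigma$ for
each $i\in I$, and a set of links $R_\sigma\subseteq I\times I$ for each
$\sigma\in\Sigma$. A link $(i,j)\in R_\sigma$ lets $i$ read the view of $j$
whenever $i$ observes~$\sigma$. The observation $\beta_0(\tau c)$ is required to
determine $\act(c)$.

The \emph{view graph} of a history $\tau=c_1\dots c_\ell$ has a node $(i,t)$ for
each $i\in I$ and $1\le t\le\ell$, labelled with $\sigma=\beta_i(c_1\dots c_t)$.
This node has an edge to $(i,t-1)$ if $t>1$, and an edge to $(j,t)$ for each
$(i,j)\in R_\sigma$. For a coalition $J$, we write $\tau\sim_J\tau'$ if $\tau'$
also has length $\ell$, and every node reachable from $J\times\{\ell\}$ in the
view graph of $\tau$ has the same label in the view graph of~$\tau'$. Since the
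label of a node determines its outgoing edges, the same nodes are then reachable
in both graphs, so $\sim_J$ is an equivalence. We denote its classes by
$[\tau]_J$ and abbreviate the subscript $\{i\}$ to~$i$. Clearly, $\sim_J$ is the
intersection of the relations $\sim_i$ for $i\in J$.

For a nonempty history $\rho$, let $\sync_J(\rho)$ be the least set
$S\supseteq J$ such that $i\in S$ and $(i,j)\in R_{\beta_i(\rho)}$ imply
$j\in S$. The next statement corresponds to~\cite[Lemma~5]{BDS23}.

\begin{lemma}\label{lem:round}
Let $S=\sync_J(\tau c)$. Then $\tau c\sim_J\tau'c'$ if and only if
$\tau\sim_S\tau'$ and $\beta_i(\tau c)=\beta_i(\tau'c')$ for all $i\in S$.
\end{lemma}

\begin{proof}
Let $\ell=|\tau|$. In the view graph of $\tau c$, the nodes reachable from
$J\times\{\ell+1\}$ are those of $S\times\{\ell+1\}$, together with the nodes
reachable from $S\times\{\ell\}$ in the view graph of~$\tau$.
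\end{proof}

In particular, $\sim_0$ has the properties required of~$\sim$. A \emph{FIP game}
is a game in which $\sim$ is given as the relation $\sim_0$ of a protocol. The
\emph{synthesis problem} is to decide whether the player has a winning strategy.
Its input consists of the map $\act$, the links, and the Mealy automata for
$\beta_0,\dots,\beta_n$ and~$\lambda$. In complexity statements, the number $n$
is fixed.

\section{Sets of Histories and Simulations}

Fix a FIP game~$\G$. Let the \emph{state} $q(\tau c)$ of a nonempty history
consist of the move $c$ and the states that the $n+2$ Mealy automata reach
on~$\tau$, and let $q(\epsilon)$ be an extra symbol. States range over a set $Q$
of polynomial size. The state $q(\tau c)$ is determined by $q(\tau)$ and~$c$. In
turn, it determines the last action, the observations, and the colour
of~$\tau c$.

\subsection{Parts and types}

The letters $u,v,w$ denote finite sets of histories. The \emph{$J$-parts} of $u$
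are the sets $u\cap[\tau]_J$ with $\tau\in u$, and $u$ is \emph{$J$-uniform} if
it has exactly one $J$-part. For $P\subseteq Q$, put
\[
  u\cdot P=\{\tau c\mid \tau\in u,\ c\in\Gamma,\ q(\tau c)\in P\}.
\]
A special case is $u\cdot a=\{\tau c\mid\tau\in u,\ \act(c)=a\}$, for an
action~$a$. In this notation, Lemma~\ref{lem:round} says that a part of an
extension is an extension of a part:
\begin{equation}\label{eq:parts}
  (u\cdot P)\cap[\tau c]_J=(u\cap[\tau]_S)\cdot P',
\end{equation}
where $S=\sync_J(\tau c)$, and $P'$ consists of the states in $P$ that give all
members of $S$ the same observations as $q(\tau c)$. Observe that $S$ and $P'$
depend only on $J$, $P$, and $q(\tau c)$.

Two sets are \emph{isomorphic} if some bijection between them preserves states
and, in both directions, each relation~$\sim_i$. The \emph{type} of a set is its
isomorphism class. We can write it down by listing, for each element, its state
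and the numbers of the parts it belongs to, one for each $i\in I$. Hence the
sets of size at most $m$ have at most
\[
  \theta(m)=(|Q|\,m^{n+1}+1)^m
\]
types. By Lemma~\ref{lem:round}, the type of $u\cdot P$ can be computed from $P$
and the type of~$u$.

\subsection{Simulation}

A relation $Z$ between finite sets of histories is a \emph{simulation} if, for
all $(u,v)\in Z$,
\begin{description}
\item[(States)] $q(u)\subseteq q(v)$, and
\item[(Parts)] for every coalition $J$ and every $J$-part $u'$ of $u$, there is a
  $J$-part $v'$ of $v$ with $(u',v')\in Z$.
\end{description}
We say that $v$ \emph{simulates} $u$, and write $u\preceq v$, if some simulation
contains $(u,v)$. Intuitively, whatever Nature can disclose about $u$ by
consulting one coalition after another, it can also disclose about~$v$.

Simulations are closed under union and composition, so $\preceq$ is itself a
simulation and is transitive. Inclusion and isomorphism are simulations too. In
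particular, whether $u\preceq v$ holds depends only on the types of $u$ and~$v$.

\begin{lemma}\label{lem:monotone}
If $u\preceq v$, then $u\cdot P\preceq v\cdot P$ for all $P\subseteq Q$.
\end{lemma}

\begin{proof}
We show that the pairs $(u\cdot P,v\cdot P)$, for all $u\preceq v$ and
$P\subseteq Q$, form a simulation. Condition (States) follows from
$q(u)\subseteq q(v)$.

For (Parts), let $\tau c\in u\cdot P$. By~\eqref{eq:parts}, its $J$-part is
$u'\cdot P'$, where $u'$ is the $S$-part of $u$ containing~$\tau$. Take an
$S$-part $v'$ of $v$ with $u'\preceq v'$, and a history $\tau'\in v'$ with
$q(\tau')=q(\tau)$. Then $q(\tau'c)=q(\tau c)$. So $\tau'c$ belongs to
$v\cdot P$, and~\eqref{eq:parts} applies to it with the same $S$ and~$P'$. Its
$J$-part is therefore $v'\cdot P'$, and $(u'\cdot P',v'\cdot P')$ is one of our
pairs.
\end{proof}

Define $N_0=|Q|$ and $N_{k+1}=N_k\,\theta(N_k)$.

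\begin{lemma}\label{lem:small}
Every $J$-uniform set $u$ is simulated by a subset $v\subseteq u$ of size at
most $N_k$, where $k=|I\setminus J|$.
\end{lemma}

\begin{proof}
We use induction on~$k$. If $k=0$, let $v$ contain one history of $u$ for each
state in $q(u)$. For every coalition, the only part of $u$ is $u$ and the only
part of $v$ is~$v$, so $\{(u,v)\}$ is a simulation.

Let $k>0$. For every $K\supsetneq J$ and every $K$-part $w$ of $u$, the induction
hypothesis gives a set $w^\circ\subseteq w$ of size at most $N_{k-1}$ with
$w\preceq w^\circ$. Among all these sets $w^\circ$, keep one of each type, and
let $v$ be the union of those kept. Then $|v|\le N_{k-1}\theta(N_{k-1})=N_k$.

Consider a $K$-part $w$ of $u$, with $K\supsetneq J$. The kept copy of $w^\circ$
is $K$-uniform, so it lies in a $K$-part $v'$ of~$v$. By transitivity,
$w\preceq v'$. Taking $K=I$, we obtain in particular $q(u)\subseteq q(v)$.

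Now let $J'$ be any coalition. As $u$ and $v$ are $J$-uniform, their $J'$-parts
are their $(J\cup J')$-parts. If $J'\not\subseteq J$, we have just matched these
parts. If $J'\subseteq J$, they are $u$ and $v$ themselves. Hence adding the
pair $(u,v)$ to $\preceq$ yields a simulation.
\end{proof}

\section{Solving FIP Games}

\subsection{A game on small sets}

Let $N=N_n$, and call a set of histories \emph{small} if it is $\{0\}$-uniform
and has at most $N$ elements. We define a graph game~$\HH$ on types of small
sets. The initial node is the type of $\{\epsilon\}$, and
\begin{center}
  the $a$-successors of the type of $v$ are the types of the small subsets of
  $v\cdot a$.
\end{center}
This does not depend on the representative~$v$. We keep only the reachable
nodes. By visibility, the histories of a small set share one colour, which we
give to its type.

\begin{theorem}\label{thm:reduction}
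For every condition $L\subseteq C^\omega$, the player has a winning strategy in
$\G$ if and only if she has one in~$\HH$.
\end{theorem}

\begin{proof}
Let $s$ be winning in~$\G$. In $\HH$, the player maintains a representative
$v_t$ of the current node, starting with $v_0=\{\epsilon\}$. She plays the action
$a$ that $s$ assigns to all histories of $v_t$, and represents Nature's answer by
a small set $v_{t+1}\subseteq v_t\cdot a$. The sets $v_t$ are finite and
nonempty, and each history in $v_{t+1}$ extends one in~$v_t$. By K\"onig's lemma,
some play of $\G$ has its prefix of length $t$ in $v_t$ for every~$t$. This play
follows $s$ and has the same colours as the play in~$\HH$, which is therefore
winning.

For the converse, we assign to each information set $u$ of $\G$ a node $\mu(u)$
with $u\preceq\mu(u)$, by induction on the length of its histories. The set
$\{\epsilon\}$ receives the initial node. Any other information set $u'$ is a
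$\{0\}$-part of $u\cdot a$, for a unique information set $u$ and a unique
action~$a$. Let $v$ represent $\mu(u)$. By Lemma~\ref{lem:monotone} we have
$u\cdot a\preceq v\cdot a$, so $u'$ is simulated by a $\{0\}$-part of $v\cdot a$.
By Lemma~\ref{lem:small}, it is also simulated by a small subset of that part.
Thus some $a$-successor of $\mu(u)$ simulates~$u'$. Let $\mu(u')$ be the first
such successor in a fixed ordering of the nodes. By (States), it has the colour
of~$u'$.

Applying $\mu$ to the information sets of its prefixes, we map each history to a
path in $\HH$ with the same actions and colours. Indistinguishable histories are
mapped to the same path. Composing this map with a winning strategy in $\HH$
therefore gives a winning strategy in~$\G$.
\end{proof}

\begin{theorem}\label{thm:upper}
For parity and reachability conditions, the synthesis problem for FIP games is
decidable, and with $n$ observers it belongs to $(n+1)$-EXPTIME.
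\end{theorem}

\begin{proof}
We build $\HH$ from its initial node. For each node found, say the type of~$v$,
and each action $a$, we compute the type of $v\cdot a$, go through its at most
$2^{N|\Gamma|}$ subsets, and compare types by trying all bijections. We then
solve $\HH$ and apply Theorem~\ref{thm:reduction}.

For fixed $n$ we have $N_{k+1}\le 2^{O(N_k^2)}$, so $N$ is $n$-fold exponential.
Hence the number of nodes, at most $\theta(N)$, and the time to build $\HH$ are
$(n+1)$-fold exponential. So is the time to solve it, because the number of
colours is bounded by the input size.
\end{proof}

The same two lemmas also provide finite-state strategies.

\begin{corollary}
If the player wins a FIP game with a parity or reachability condition, one can
construct a finite automaton that reads the history and outputs the actions of a
winning strategy.
\end{corollary}

\begin{proof}
The player wins $\HH$ with a strategy that depends only on the current node, so
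it suffices to keep track of $\mu([\tau]_0)$. The automaton stores this node, the
state $q(\tau)$, and, for each coalition $J\ni0$, the type of a small set
$w_J\subseteq[\tau]_J$ that simulates $[\tau]_J$. Initially, $w_J=\{\epsilon\}$.

On a move $c$, equation~\eqref{eq:parts} with $u=\Gamma^{|\tau|}$ and $P=Q$ gives
$[\tau c]_J=[\tau]_S\cdot P'$. By Lemma~\ref{lem:monotone}, this set is simulated
by its subset $w_S\cdot P'$. By Lemma~\ref{lem:small}, the latter is simulated by
a small subset, which becomes the new~$w_J$. A suitable type can be found from
the type of $w_S$ by exhaustive search, since deciding $u\preceq v$ involves only
subsets of $u$ and~$v$. Finally, the new $w_0$ and $[\tau c]_0$ simulate each
other, so the new value of $\mu$ is the first $\act(c)$-successor of the old one
that simulates the new~$w_0$.
\end{proof}

\subsection{A matching lower bound}

Given a \emph{width} $T\ge1$, we arrange the rounds in a table. Row $j\ge0$
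consists of the rounds $jT+1,\dots,jT+T$, and the columns are the residue classes
modulo~$T$. A set of rounds is \emph{$T$-vertical} if it lies within one column.
For a history $\tau$ and a set $X$ of its rounds, let $\tau[T,X]$ be the word
$\tau$ with two flags added to each letter: one signals the multiples of~$T$, the
other the elements of~$X$.

An \emph{arena} $F$ is a FIP game without a colouring, in which some actions are
declared \emph{final}. A history is \emph{finished} if its last action, and no
earlier one, is final. A \emph{referee} is a deterministic finite automaton $\D$
over $\Gamma\times\{0,1\}^2$. In the \emph{column game} $(F,\D,T)$, a play is
winning if it has a finished prefix $\tau$ and
\begin{center}
  $\D$ accepts $\tau[T,X]$ for every $T$-vertical set $X$ of rounds of $\tau$.
\end{center}
Note that a strategy matters only up to the first final action.

We show that column games of width $T$ capture alternating space~$T$, that an
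observer reduces the width by an exponential, and that column games of
polynomial width are FIP games. The first and last steps are standard. Together
they amount to Reif's hardness argument for games without
observers~\cite{Rei84}.

\begin{lemma}\label{lem:machine}
Let $\M$ be a one-tape alternating Turing machine. From an input $z$, one can
construct in polynomial time an arena $F$ with no observer and a referee $\D$
with the following property. Whenever $T\ge|z|$ and $\M$ stays within the first
$T$ cells on~$z$, the player wins $(F,\D,T)$ if and only if $\M$ accepts~$z$.
\end{lemma}

\begin{proof}
We may assume that each configuration has two successors, numbered $0$ and~$1$,
and that halting configurations are their own successors. A pair of bits $(e,f)$
selects successor $e$ of an existential configuration and successor $f$ of a
universal one. Write configurations as words of length $T$, with the control
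state attached to the scanned cell. Each letter of the selected successor is then
determined by $(e,f)$ and the old letters in the same cell and its neighbours.

In $F$, the player either stops, which is the only final action, or plays a
letter and a bit~$e$. Nature adds a bit $f$, and the player observes the whole
move. The referee checks that the letters fill complete rows, the first being
the initial configuration and the last containing an accepting state. Moreover,
whenever $x<y$ are elements of $X$ in consecutive rows of letters, it checks that
the letter at $y$ is the one determined by the letters around $x$ and by the bits
played at the end of the row of~$x$. A vertical set has at most one element per
row, so $O(|z|+1)$ states suffice.

The referee accepts for all vertical $X$ exactly if the rows form the computation
path selected by the bits and this path ends in an accepting configuration. The
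player can force this exactly if $\M$ accepts~$z$.
\end{proof}

\begin{lemma}\label{lem:step}
From an arena $F$ with $k$ observers and a referee $\D$, one can construct in
polynomial time an arena $F'$ with $k+1$ observers and a referee $\D'$ such that,
for all $T\ge1$, the player wins $(F,\D,T2^T)$ if and only if she wins
$(F',\D',T)$.
\end{lemma}

The idea is to let Nature choose the set $X$ by marking rounds, in sight of the
new observer only. Once the old game is over, the player is shown the marks. If
they are not vertical, she proves it by stopping in a suitable column.

\begin{proof}
Let $W=T2^T$. Rows and columns refer to the width~$T$. The \emph{counter} assigns
a binary digit to each round, so that row $j$ spells $j\bmod 2^T$, least
significant digit first. Thus:
\begin{itemize}
\item[(a)] a round is a multiple of $W$ exactly if it ends a row of ones;
\item[(b)] two rounds are congruent modulo $W$ exactly if they lie in the same
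  column and their rows spell the same number.
\end{itemize}
Say that a set $Y$ of rounds \emph{separates} $X$ if it contains some but not all
elements of $X$, or if it contains two rounds with different digits whose rows
both meet~$X$. By~(b), a set is $W$-vertical if and only if no column
separates it.

\smallskip\noindent{\em The arena.}
In each round of $F'$, a round of $F$ is played. In addition, the player writes a
digit and says whether she \emph{stops}, and Nature decides whether to
\emph{mark} the round. The final actions of $F'$ are those that stop. The
observations and links of $F$ are retained, and the player also observes her
whole action. The new observer sees only the marks and reads nobody's view. The
player reads its view in the rounds where her $F$-action is final, and there is
no other link to it. Consequently, as long as no final action of $F$ has been
played, two histories of $F'$ are indistinguishable exactly if they have the same
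actions and indistinguishable projections to~$F$.

\smallskip\noindent{\em The referee.}
Let $\rho$ be a finished history of $F'$, and $Y$ a $T$-vertical set of its
rounds. The referee $\D'$ accepts $\rho[T,Y]$ if the following three conditions
hold, where all digits are those written by the player.
\begin{enumerate}
\item The projection of $\rho$ to $F$ has a finished prefix~$\tau$. We let $X$ be
  the set of marked rounds up to round~$|\tau|$.
\item The digits in the first row are zero. Whenever $x<y$ are elements of $Y$ in
  consecutive rows, their digits differ exactly if all digits preceding $x$ in
  its row are ones.
\item At least one of the following is true:
  \begin{itemize}
  \item[(i)] $\D$ accepts $\tau$, flagged with the ends of the rows of ones and
    with the set~$X$;
  \item[(ii)] $Y$ misses the last round of $\rho$, or misses some row of~$\rho$;
  \item[(iii)] $Y$ separates $X$.
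  \end{itemize}
\end{enumerate}
To check this, $\D'$ runs $\D$ and keeps a constant number of further bits. It
does not depend on~$T$, since the ends of rows are flagged in its input.

Condition~2 holds for all vertical $Y$ exactly if the player has written the
counter. In that case, by~(a), condition~(i) says that $\D$ accepts $\tau[W,X]$.
Condition~(ii) fails for exactly one vertical set, namely the set of all rounds
of $\rho$ in the column where the player stopped.

\smallskip\noindent{\em From $F$ to $F'$.}
Suppose that $s$ wins $(F,\D,W)$. In $F'$, the player follows $s$ and writes the
counter. Eventually the projection to $F$ is a finished history $\tau$, and she
learns~$X$. If $X$ is $W$-vertical, then (i) holds, and she stops in the next
round. Otherwise, she picks a column that separates $X$ and stops in the next
round that belongs to it. By then, this column has a round in every row that
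meets~$X$, so each vertical $Y$ satisfies (ii) or~(iii). In both cases she wins.

\smallskip\noindent{\em From $F'$ to $F$.}
Suppose that $s'$ wins $(F',\D',T)$. By conditions~1 and~2, in every play that
follows $s'$, the player eventually takes a final action of~$F$. She does not
stop earlier, and she writes the counter until she stops. Up to and including
that final action, her choices therefore depend only on her information set
in~$F$, and not on the marks. They define a strategy $s$ in $F$, all of whose
plays have a finished prefix.

Let $\tau$ be such a prefix, and $X$ a $W$-vertical set of its rounds. Against
$s'$, Nature can play the moves of $\tau$, mark the rounds in~$X$, and continue
arbitrarily until the player stops. Take the set $Y$ for which (ii) fails. As no
column separates $X$, condition (iii) fails too. Hence (i) holds, that is, $\D$
accepts $\tau[W,X]$. So $s$ is winning.
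\end{proof}

\begin{lemma}\label{lem:unary}
From a column game $(F,\D,T)$ with $T$ written in unary, one can construct in
polynomial time a FIP game with the same observers and the same winner, under
the reachability condition as well as under the parity condition.
\end{lemma}

\begin{proof}
Add to each move a bit that Nature chooses and nobody observes. A history
receives colour $0$ if it has a finished prefix $\tau$, and the set $X$ of rounds
of $\tau$ with bit $1$ either is not $T$-vertical or makes $\D$ accept
$\tau[T,X]$. All other histories receive colour~$1$. A Mealy automaton computes
this colouring by running $\D$ and storing, modulo $T$, the current round and the
first element of~$X$. To make the colouring visible, we add the colour to the
observation of the player.

Before the first final action the colour is always $1$, and from then on it is
constant. Hence the reachability and parity conditions agree. Moreover, up to
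that action the player has the same information as in~$F$, so she has the same
strategies, and they do not depend on~$X$. Since Nature may choose any set $X$, a
strategy forces colour~$0$ exactly if it wins the column game.
\end{proof}

\begin{theorem}\label{thm:main}
For every $n\ge0$, synthesis for FIP games with $n$ observers is
$(n+1)$-EXPTIME-complete, under the reachability condition as well as under the
parity condition.
\end{theorem}

\begin{proof}
Membership is Theorem~\ref{thm:upper}. For hardness, take a language in
$(n+1)$-EXPTIME. It is accepted by a one-tape alternating machine $\M$ in space
$\exp_n(p(|z|))$, for a polynomial $p$ with $p(m)>m$. Given an input $z$, let
$T_0=p(|z|)$ and $T_{k+1}=T_k2^{T_k}$, so that $T_n\ge\exp_n(T_0)$.

Lemma~\ref{lem:machine} gives a column game of width $T_n$ with no observer,
which the player wins exactly if $\M$ accepts~$z$. Applying Lemma~\ref{lem:step}
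$n$ times turns it into a column game of width $T_0$ with $n$ observers, and
Lemma~\ref{lem:unary} turns that into a FIP game. Only the width $T_0$ is ever
written down, so each of these $n+2$ steps takes polynomial time.
\end{proof}

\begin{thebibliography}{GGMW13}

\bibitem[BBF$^{+}$26]{BBF26}
B.~Bollig, P.~Bouyer-Decitre, M.~F\"ugger, D.~Ghosh, T.~Nowak, and N.~Sznajder.
\newblock Distributed LTL synthesis under arbitrary message adversaries.
\newblock arXiv:2611.04561, 2026.

\bibitem[BDS23]{BDS23}
D.~Berwanger, L.~Doyen, and T.~Soullard.
\newblock Synthesising full-information protocols.
\newblock arXiv:2307.01063, 2023.

\bibitem[BDS25]{BDS25}
D.~Berwanger, L.~Doyen, and T.~Soullard.
\newblock Synthesising full-information protocols.
\newblock In {\em Proc. of FSTTCS}, LIPIcs 360, article 13, 2025.

\bibitem[BKP11]{BKP11}
D.~Berwanger, {\L}.~Kaiser, and B.~Puchala.
\newblock A perfect-information construction for coordination in games.
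\newblock In {\em Proc. of FSTTCS}, LIPIcs 13, pages 387--398, 2011.

\bibitem[BL69]{BL69}
J.~R. B\"uchi and L.~H. Landweber.
\newblock Solving sequential conditions by finite-state strategies.
\newblock {\em Transactions of the AMS}, 138:295--311, 1969.

\bibitem[BMR16]{BMR16}
D.~Berwanger, A.~B. Mathew, and R.~Ramanujam.
\newblock A retraction theorem for distributed synthesis.
\newblock arXiv:1604.07564, 2016.

\bibitem[BS21]{BS21}
A.~Baltag and S.~Smets.
\newblock Learning what others know.
\newblock arXiv:2109.07255, 2021.

\bibitem[CDRV23]{CDRV23}
A.~Casta\~neda, H.~van Ditmarsch, D.~A. Rosenblueth, and D.~A. Vel\'azquez.
\newblock Communication pattern logic: Epistemic and topological views.
\newblock {\em Journal of Philosophical Logic}, 52(5):1445--1473, 2023.

\bibitem[CKS81]{CKS81}
A.~K. Chandra, D.~C. Kozen, and L.~J. Stockmeyer.
\newblock Alternation.
\newblock {\em Journal of the ACM}, 28(1):114--133, 1981.

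\bibitem[DS24]{DS24}
L.~Doyen and T.~Soullard.
\newblock Regular games with imperfect information are not that regular.
\newblock arXiv:2403.20133, 2024.

\bibitem[GGMW13]{GGMW13}
B.~Genest, H.~Gimbert, A.~Muscholl, and I.~Walukiewicz.
\newblock Asynchronous games over tree architectures.
\newblock In {\em Proc. of ICALP}, LNCS 7966, pages 275--286. Springer, 2013.

\bibitem[GTW02]{GTW02}
E.~Gr\"adel, W.~Thomas, and T.~Wilke, editors.
\newblock {\em Automata, Logics, and Infinite Games}, LNCS 2500. Springer, 2002.

\bibitem[PR90]{PR90}
A.~Pnueli and R.~Rosner.
\newblock Distributed reactive systems are hard to synthesize.
\newblock In {\em Proc. of FOCS}, pages 746--757. IEEE, 1990.

\bibitem[Rei84]{Rei84}
J.~H. Reif.
\newblock The complexity of two-player games of incomplete information.
\newblock {\em Journal of Computer and System Sciences}, 29(2):274--301, 1984.

\bibitem[Sto74]{Sto74}
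L.~J. Stockmeyer.
\newblock {\em The Complexity of Decision Problems in Automata Theory and Logic}.
\newblock PhD thesis, MIT, 1974.

\end{thebibliography}

\end{document}
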